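\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\veer}{Veer(S,\bdry S)}
\newcommand{\dehn}{Dehn^+(S,\bdry S)}

\numberwithin{equation}{subsection}

\begin{document}

\title[Right-veering diffeomorphisms and taut foliations]{Right-veering diffeomorphisms and taut foliations: direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give direct proofs of two theorems of Honda, Kazez and Mati\'c. The first produces right-veering diffeomorphisms of the punctured torus which are not products of positive Dehn twists. The second says that a pseudo-Anosov open book with connected binding and fractional Dehn twist coefficient at least one supports a perturbation of a taut foliation. We construct the foliation, together with a path of plane fields that leads to it from the Thurston--Winkelnkemper construction. No convex surface theory and no general approximation theorem for foliations is needed.
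\end{abstract}

\maketitle

\section{Introduction}

In \cite{HKM2}, Honda, Kazez and Mati\'c investigated what a large amount of twisting along the boundary says about a surface diffeomorphism and its contact structure. Here we give simpler proofs of both theorems stated in the introduction of that paper.

Let $S$ be a compact, connected, oriented surface with connected, nonempty boundary, and let $Aut(S,\bdry S)$ be its mapping class group relative to $\bdry S$. We write $\veer$ for the monoid of classes that send no properly embedded arc strictly to the left, $\dehn$ for the monoid generated by positive Dehn twists, and $R_{\bdry S}$ for the positive twist about the boundary. The open book with monodromy $h$ supports a contact structure \cite{TW}, which is unique up to isotopy \cite{Gi}. Both are denoted by $(S,h)$.

The first theorem involves the rotation number $rot$ and the Rademacher function $\Phi$, which are recalled in Section~\ref{prelim}.

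\begin{thm}[{\cite[Theorem 1.1]{HKM2}}]\label{torus}
Suppose $S$ has genus one. Every $h\in Aut(S,\bdry S)$ with $rot(h)\geq \frac12$ and $-\Phi(h)\geq 10\,rot(h)$ belongs to $\veer-\dehn$.
\end{thm}

The original proof follows a Dehn twist through the Farey tessellation, case by case. In Section~\ref{sec:torus} we use only that a Dehn twist turns every direction by less than $\pi$. This estimate is the basis of Bogomolov's proof of the Szpiro inequality (see \cite{ABKP}), and a related bound for quasipositive braids appears in \cite{H+}.

Most of the paper is devoted to the second theorem.

\begin{thm}[{\cite[Theorem 1.2]{HKM2}}]\label{main}
Suppose $h$ is pseudo-Anosov and its fractional Dehn twist coefficient satisfies $c\geq 1$. Then the contact structure $(S,h)$ is isotopic to a perturbation of a taut foliation $\F$, and it is weakly symplectically fillable and universally tight.
\end{thm}

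Here $\F$ has smooth leaves and a continuous tangent plane field, and the first assertion means that every $C^0$-neighborhood of $T\F$ contains a contact structure isotopic to $(S,h)$.

The earlier proofs have three stages. The foliation comes from Roberts' work on branched surfaces \cite{Ro1,Ro2}, which extends that of Hatcher \cite{Ha}. Since it is not smooth, it is approximated by contact structures using the Kazez--Roberts extension \cite{KR} of the Eliashberg--Thurston theorem \cite{ET}. (Massoni and Zung \cite{MZ} have recently developed such approximations for general manifolds with torus boundary.) Finally the approximation is identified with $(S,h)$. In \cite{HKM2} this is done with convex surfaces and bypasses. Vidyarthi \cite{Vi} shortens the last stage by quoting a theorem of Etnyre and Van Horn-Morris \cite{EV}, which is itself proved with convex surfaces.

In Section~\ref{sec:fol} one construction replaces all three stages. We shear the pages along a sequence of arcs and increase the shear until the leaves close up around the binding. Until that moment the plane fields can be perturbed to contact structures by a linear formula, and at the start the formula is that of Thurston and Winkelnkemper. Gray's theorem then identifies the contact structure. Beyond standard facts, we quote only the criterion for a pseudo-Anosov map to be right-veering and, for the last clause of Theorem~\ref{main}, the fillability criterion of \cite{ET}. The earlier proofs use both as well.

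Several ingredients are borrowed. Modifying the fibration along a sequence of consecutively disjoint arcs is Roberts' idea, and our linked steps are her good pairs. The first half of Lemma~\ref{arcs} is a variant of a lemma in \cite[Section~5]{HKM1}. Linear deformations come from \cite{ET}, and Etnyre \cite{Et} used them to obtain $(S,h)$ from a foliation with Reeb components. Solving a holonomy equation by infinite repetition, as in Section~\ref{sec:hol}, is a familiar device in foliation theory; compare \cite{Ga}.

\section{$\veer$ and $\dehn$ in genus one}\label{sec:torus}

In this section $S$ is a once-punctured torus.

\subsection{Preliminaries}\label{prelim}
The group $Aut(S,\bdry S)$ is the braid group $B_3$. Its generators $\sigma_1,\sigma_2$ are positive Dehn twists, which act on homology by
$$\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad \begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Put $\Delta=\sigma_1\sigma_2\sigma_1$, so that $\Delta^4=R_{\bdry S}$. The rotation number is defined by writing $h=\Delta^kw$, where $w$ is a positive word either in $\sigma_1^{-1},\sigma_2$ or in $\sigma_1,\sigma_2^{-1}$, and setting $rot(h)=k/4$.

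The images $A$ of $\Delta$ and $B$ of $\sigma_1^{-1}\sigma_2^{-1}$ generate the factors of $PSL(2,\Z)=\Z/2*\Z/3$. The number $\Phi(h)$ is the sum of the exponents $\pm1$ of $B$ in the reduced word for the image of $h$. Now $\sigma_1^{-1},\sigma_2$ map to $B^{-1}A,BA$, and $\sigma_1,\sigma_2^{-1}$ map to $AB,AB^{-1}$. So no two powers of $B$ become adjacent in the image of $\Delta^kw$, and the exponent sum $lk:B_3\to\Z$ satisfies
\begin{equation}\label{lk}
lk(h)=3k+\Phi(h).
\end{equation}

\subsection{The action on angles}
The two matrices act on the circle $\R/2\pi\Z$ of directions. Lift each to the homeomorphism of $\R$ that has fixed points. Then $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ both lift the clockwise quarter turn. The first sends $\frac\pi2$ to $0$ and the second sends $0$ to $-\frac\pi2$. Hence we have an action of $B_3$ on $\R$, with $\Delta(y)=y-\frac\pi2$. It commutes with translation by $\pi$, so {\em an element with a fixed point moves every point by less than $\pi$}.

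\begin{proof}[Proof of Theorem~\ref{torus}]
Write $h=\Delta^kw$. By (\ref{lk}), the hypotheses say that $k\geq2$ and $lk(h)\leq k/2$. Both $\sigma_1^{-1}$ and $\sigma_2$ map $[0,\frac\pi2]$ into itself, and both $\sigma_1$ and $\sigma_2^{-1}$ map $[-\frac\pi2,0]$ into itself. Thus $w$ has a fixed point, and $h$ moves this point by $k\pi/2$.

Suppose $h\in\dehn$. A nontrivial positive twist is either conjugate to $\sigma_1$ or equal to $\Delta^4$, so $h$ is a product of $lk(h)$ conjugates of $\sigma_1$. There is at least one factor, since $h$ moves a point, and each factor has a fixed point. Therefore $k\pi/2<lk(h)\pi$, a contradiction.

Next, for every $y$ we have $h(y)<y+\pi-k\pi/2\leq y$. View $S$ as $\R^2/\Z^2$ with the origin blown up to its circle of directions. Up to isotopy and sliding of its terminal point, an essential arc from a given boundary point runs along $\bdry S$ to some angle $y\in\R$ and then crosses $S$ in a straight line. Since rays from the origin of $\R^2$ do not cross, an arc with smaller $y$ lies strictly to the right. The twist $\sigma_i$ is the linear map above, adjusted in a collar, and it fixes the arcs parallel to its twisting curve. So it acts on $y$ by our chosen lift. Hence $h$ sends every essential arc to the right.
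\end{proof}

\section{Taut foliations and (weak) symplectic fillability}\label{sec:fol}

The pseudo-Anosov hypothesis is used only to find one arc, and we prove the following statement.

\begin{thm}\label{general}
The conclusions of Theorem~\ref{main} hold whenever $g=R_{\bdry S}h^{-1}$ is not right-veering.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{general} implies Theorem~\ref{main}]
A pseudo-Anosov class is right-veering if and only if its fractional Dehn twist coefficient is positive \cite[Proposition~3.1]{HKM1}. The coefficient of $g$ is $1-c\leq0$.
\end{proof}

\subsection{A sequence of arcs}\label{sec:arcs}
Left and right at a boundary point are always as seen when looking into $S$. Fix distinct points $p,q\in\bdry S$ and consider properly embedded arcs from $p$ to $q$; isotopies fix the endpoints. Write $a<b$ if $a$ and $b$ are not isotopic and, when they intersect minimally, $b$ leaves $p$ on the left of $a$. Recall that any two lifts of such a minimal pair to the universal cover meet at most once. Also, the order of two nonisotopic arcs can be read from any representatives whose lifts from a common lift of $p$ have disjoint interiors.

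Call $(a,b)$ a {\em step} if $a$ and $b$ have disjoint interiors and $b$ leaves $p$ on the left of $a$. The step is {\em linked} if $b$ also leaves $q$ on the left of $a$.

\begin{lemma}\label{arcs}
If $a<b$, then some sequence of steps leads from $a$ to an arc isotopic to $b$. It can be chosen so that at least two steps are linked.
\end{lemma}

\begin{proof}
Isotop $b$ to meet $a$ minimally, in $k$ interior points. If $k=0$, then $(a,b)$ is a step. Otherwise these points cut $b$ into pieces $b_0,\dots,b_k$, where $b_0$ runs from $p$ to a point $x\in a$. Cut $S$ along $a\cup b_0$, and let $Y$ be the component containing the corner between $a$ and $b$ at $p$. We find a step $(a,a')$ with $a'$ starting in this corner.

\s\n{\bf Case 1.} Suppose $Y$ has a corner at $q$. The pieces of $b$ divide $Y$ into regions. Let $a'$ follow a shortest chain of adjacent regions to a corner at $q$. It crosses each of $b_1,\dots,b_{k-1}$ at most once. It does not cross $b_k$, since the regions next to $b_k$ already have a corner at $q$. So $a'$ crosses $b$ fewer than $k$ times.

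\s\n{\bf Case 2.} Suppose $Y$ has no corner at $q$. The only boundary circle of the cut surface that can miss $q$ is $a[p,x]\cup b_0$. Hence this loop bounds $Y$, and $Y$ has positive genus by minimality. There is a nonseparating arc $e$ of $Y$, disjoint from $b$, with both ends on $a(p,x)$. Indeed, if some piece of $b$ is nonseparating in $Y$ we take a parallel copy, and otherwise one of the regions has positive genus. Replace the segment of $a$ between the ends of $e$ by $e$, and push the result off $a$ to the left. This arc $a'$ crosses $b$ at most $k$ times. It crosses $b_0$ just once, near $x$, and the loop that it forms with $b_0$ is nonseparating. So either $(a',b)$ has intersection number less than $k$, or it falls under Case 1.

\s In both cases $a'<b$. First, $a'$ is not isotopic to $b$, because it does not cross $a$. Now lift $a'$ and $b$ from a common lift of $p$. The lift of $a'$ does not cross that of $b_0$, since the loop in Case 2 is essential. The rest of the lift of $b$ lies beyond a lift of $a$, which the lift of $a'$ cannot cross. Thus $a'<b$, and induction gives the sequence of steps.

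It remains to create linked steps. Some step, which we again call $(a,b)$, consists of nonisotopic arcs. Suppose it is not linked. Cut $S$ along $a\cup b$, and let $Y$ contain the corner between $a$ and $b$ at $p$. Then $a\cup b$ is a boundary circle of $Y$, and $Y$ is not a disk. If $Y$ has another boundary circle, that circle has a corner at $q$ which is not between $a$ and $b$. Join the two corners by an arc $a'$; then one of the steps $(a,a')$, $(a',b)$ is linked. Otherwise $Y$ has positive genus, so it contains a linked step, which we insert between $a$ and $b$.

Finally, the two arcs of a linked step do not separate $S$. An arc joining the corners between them at $p$ and at $q$ splits this step into two linked steps.
\end{proof}

Now let $g$ be as in Theorem~\ref{general}, and choose $p$, $q$ and $a_0$ with $a_0<g(a_0)$. The lemma gives arcs $a_0,\dots,a_m$, with $a_m$ isotopic to $g(a_0)$ and with $n\geq2$ linked steps. Call $(a_i,a_{i+1})$ step $i$, and extend the pattern of linked steps $m$-periodically to all $i\in\Z$. The linked steps cut the indices of the arcs into {\em blocks} of consecutive integers. Let $i\mapsto i^*$ be the permutation of $\Z$ that reverses each block.

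On a collar of $\bdry S$ use coordinates $r\geq1$ and $\theta\in\R/\Z$, where $\bdry S=\{r=1\}$, the points $p,q$ are at $\theta=0,\frac12$, and $\theta$ increases to the left. Then $dr\wedge d\theta>0$, and $\bdry S$ is oriented by $-\bdry_\theta$. Let $R_\tau$ be a flow supported in the collar which adds $\tau$ to $\theta$ near $\bdry S$, so that $R_1=R_{\bdry S}$. Fix a small $\rho>0$ and put
$$\ell=1+\rho,\qquad \phi=R_\rho\, g=R_\ell\, h^{-1}.$$
Slide the ends of $a_i$ to $\theta=\rho i/m$ and $\theta=\frac12+\rho i^*/m$, and make the arcs radial near $\bdry S$. The new endpoints of consecutive arcs are in the order in which those arcs left $p$ and $q$, so consecutive arcs become disjoint. After an isotopy of $\phi$ supported in the interior we have $a_m=\phi(a_0)$, and we set $a_{i+m}=\phi(a_i)$ for all $i$.

Thicken the $a_i$, equivariantly, to thin strips $D_i$ with oriented coordinates $(x,y)\in[0,1]^2$, where $x$ runs along $a_i$. Near $\bdry S$ we take $x$ and $y$ to be affine functions of $r$ and $\theta$ respectively. Then $y$ increases with $\theta$ at the initial end and decreases with $\theta$ at the terminal end.

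We also assign heights to the steps. Number the linked steps in order by $k\in\Z$, and put $I_i=[4k,4k+3]$ if step $i$ is the $k$th linked step. For the other steps choose disjoint closed intervals $I_i$ in the gaps $(4k+3,4k+4)$, so that all the $I_i$ occur in order and $I_{i+m}=I_i+4n$. Let $J_i$ be the convex hull of $I_{i-1}\cup I_i$. Only consecutive $J_i$ meet, so the boxes $D_i\times J_i\subset S\times\R$ are pairwise disjoint.

\subsection{Shearing the pages}\label{sec:shear}
Let
$$N=(S\times\R)/(v,t)\sim(\phi(v),t+4n).$$
The torus $\bdry N$ is the $(\theta,t)$-plane modulo the vectors $(1,0)$ and $(\rho,4n)$. Up to isotopy of the gluing map, $(v,t)\mapsto(R_{\ell t/4n}(v),t)$ identifies the mapping torus of $h$ with $N$, and it takes the meridian of the binding to the vector $(\ell,4n)$. So the manifold of the open book is $M=N\cup V$, where $V=\{r\leq1\}$ is a solid torus with this meridian. Put $s=4n/\ell$ and $z=t-s\theta$. Then $r$ and $\theta$ (mod $\ell$) are polar coordinates on the meridian disks $\{z=const\}$. The pages are $\{t=const\}$, and the binding $\{r=0\}$ is oriented by $z$.

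A {\em shear} is a sequence $f=(f_i)$ of increasing homeomorphisms of $\R$ such that $f_i$ is supported in $J_i$ and $f_{i+m}(t+4n)=f_i(t)+4n$. Shears form a convex set, which we give the uniform topology. The {\em smooth} shears, those consisting of diffeomorphisms, are dense.

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $\chi'>0$ on $(0,1)$. A shear determines a plane field on $M$ in three stages.

\s\n{\bf On $N$.} Keep the foliation by pages outside the boxes, and foliate $D_i\times J_i$ by the graphs
$$t=(1-\chi(y))\,t_0+\chi(y)f_i(t_0),\qquad t_0\in J_i.$$
In the box the tangent planes have the form $\ker(dt-X_i(y,t)\,dy)$. The leaves induced on $\bdry N$ lift to graphs $t=\gamma(\theta)$ of smooth functions on $\R$ with uniformly bounded slope.

\s\n{\bf On $\{\frac12\leq r\leq1\}$.} Join each boundary leaf $\gamma$ to its moving average
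$$\overline\gamma(\theta)=\frac1\ell\int_{\theta-\ell/2}^{\theta+\ell/2}\gamma$$
by the graph $t=\chi(2r-1)\gamma(\theta)+(1-\chi(2r-1))\overline\gamma(\theta)$. Averaging preserves strict inequalities and commutes with translations, so these graphs foliate the region. At $r=\frac12$ their tangent planes are $\ker(dz+Z\,d\theta)$, where $Z$ is the function on the torus given by
\begin{equation}\label{Z}
Z(\theta,\overline\gamma(\theta))=s-\overline\gamma'(\theta)=\frac{4n-\gamma(\theta+\ell/2)+\gamma(\theta-\ell/2)}{\ell}.
\end{equation}

\s\n{\bf On $\{r\leq\frac12\}$.} Take $\ker(dz+\chi(4r-1)Z\,d\theta)$.

\s Let $\alpha_f$ be the $1$-form defining this plane field with $\alpha_f(\bdry_t)=1$; on $V$ the vector field $\bdry_t$ equals $\bdry_z$. The form is continuous, and it is smooth if $f$ is smooth. It depends continuously on $f$ in the $C^0$-topology. Indeed, the graphs and their first derivatives depend continuously on $f$ and on an initial height, and that height is recovered from a point of the graph by inverting an increasing homeomorphism.

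Call $f$ {\em short}, {\em closed} or {\em long} if $Z>0$, $Z=0$ or $Z<0$ everywhere. The short shears and the long shears form open sets, and $f=id$ is short, with $Z=s$.

\begin{lemma}\label{taut}
If $f$ is closed, then $\ker\alpha_f$ is tangent to a taut foliation.
\end{lemma}

\begin{proof}
The leaves are completed by meridian disks in $\{r\leq\frac12\}$. From a point of $N$, move within its page to $\bdry N$ or to a box, and in the latter case continue to $\bdry N$ with $y$ and $t$ constant. This path lies in a leaf. Hence every leaf enters $V$ and meets the binding, which is a closed transversal.
\end{proof}

\subsection{The contact structures}
We use the following version of the form of Thurston and Winkelnkemper.

\begin{lemma}\label{beta}
There is a $1$-form $\beta$ on $N$ such that $dt\wedge d\beta>0$, $\beta=(r-2)\,d\theta$ near $\bdry N$, and $\beta$ is a multiple of $dy$ on each box.
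\end{lemma}

\begin{proof}
We first define a form $\beta_i$ on $S$. Near $\bdry S$ let it be $(r-2)\,d\theta$. This is a negative multiple of $dy$ at the initial end of a strip and a positive multiple at the terminal end. So it extends over $D_i$ and $D_{i+1}$ as $\lambda(x,y)\,dy$ with $\bdry_x\lambda>0$. Its integral around each remaining region of $S$ is positive, since arcs of $\bdry S$ contribute positively and sides of strips contribute zero. Extend $d\beta_i$ to an area form with this total area on each region, and extend $\beta_i$ as a primitive. Make these choices $\phi$-equivariantly. Now put $\beta=\beta_i$ for $t\in I_i$, and pass from $\beta_{i-1}$ to $\beta_i$ by convex combinations between $I_{i-1}$ and $I_i$.
\end{proof}

Extend $\beta$ over $V$ as $\lambda(r)\,d\theta$, with $\lambda=r-2$ for $r\geq\frac12$ and $\lambda=r^2$ for $r\leq\frac14$. Separately, extend $d\beta|_N$ to a closed $2$-form $\omega$ on $M$ by an area form $w(r)\,dr\wedge d\theta$ of the meridian disk. On each box $dy\wedge d\beta=0$. Hence for every shear we have $\alpha_f\wedge d\beta=dt\wedge d\beta$ on $N$, and
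\begin{equation}\label{omega}
\alpha_f\wedge\omega>0\quad\mbox{on }M.
\end{equation}

\begin{prop}\label{contact}
Let $f$ be a smooth shear.
\begin{enumerate}
\item If $f$ is joined to $id$ by a path of short shears, then $\ker\alpha_f$ is a limit of contact structures isotopic to $(S,h)$.
\item If $f$ is long, then $\ker\alpha_f$ is a limit of negative contact structures.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\alpha=\alpha_f$ and $\langle\alpha,\beta\rangle=\alpha\wedge d\beta+\beta\wedge d\alpha$. On the shell $\Sigma=\{\frac14<r<\frac12\}$ we have
$$\alpha\wedge d\alpha=4\chi'(4r-1)\,Z\,dz\wedge dr\wedge d\theta,$$
and elsewhere $\alpha\wedge d\alpha=0$.

We claim that $\langle\alpha,u\beta\rangle>0$ on $M-\Sigma$, for a suitable positive function $u$. On $N$ and on $\{r\leq\frac14\}$ take $u=1$, since there $\beta\wedge d\alpha=0$ and $\alpha\wedge d\beta>0$. On $\{\frac12\leq r\leq1\}$ let $\alpha_0=dt-X(\theta,t)\,d\theta$ be the $r$-invariant extension of $\alpha|_{\bdry N}$. It satisfies $\langle\alpha_0,\beta\rangle=dt\wedge dr\wedge d\theta>0$. By construction $\alpha=u\Psi_*\alpha_0$, where $u>0$ and $\Psi$ is an orientation-preserving diffeomorphism that fixes $r$ and $\theta$, and hence $\beta$. Therefore $\langle\alpha,u\beta\rangle=u^2\Psi_*\langle\alpha_0,\beta\rangle>0$. Since $\Psi$ is the identity to infinite order at $r=1$, the function $u$ is smooth there. Extend it over $\Sigma$ in any way.

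Suppose $f$ is short, and put $\eta=u\beta$. By compactness there is $K>0$ with
\begin{equation}\label{K}
K\,\alpha\wedge d\alpha+\langle\alpha,\eta\rangle>0\quad\mbox{on }M.
\end{equation}
Since $\alpha\wedge d\alpha\geq0$, for $0<\varepsilon\leq1/K$ we get
$$(\alpha+\varepsilon\eta)\wedge d(\alpha+\varepsilon\eta)\geq\varepsilon\big(K\,\alpha\wedge d\alpha+\langle\alpha,\eta\rangle\big)+\varepsilon^2\eta\wedge d\eta.$$
So $\alpha+\varepsilon\eta$ is a positive contact form for all small $\varepsilon$. If $f$ is long, the same estimate with signs reversed shows that $\alpha-\varepsilon\eta$ is a negative contact form. This proves (2).

Condition (\ref{K}) is convex in $(K,\eta)$ and $C^1$-open in $\alpha$. By Gray's theorem, the isotopy class of $\ker(\alpha+\varepsilon\eta)$ for small $\varepsilon$ is therefore independent of $(K,\eta)$, and it is constant along any line segment of smooth short shears. The short shears are open in a convex set, so the path in (1) can be replaced by a polygonal path with smooth vertices.

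It remains to treat $f=id$, where we may take $u=1$. On $N$ the contact form is $dt+\varepsilon\beta$. On $V$ it is $dz+\mu(r)\,d\theta$, and the contact condition gives $\mu'>0$ for $r>0$. This form is positive on the binding and its differential is positive on the pages, so it is supported by the open book.
\end{proof}

\subsection{Closing up the leaves}\label{sec:hol}

\begin{prop}\label{path}
There is a continuous path of shears $f^\kappa$, $\kappa\geq0$, starting at $id$, such that $f^\kappa$ is short for $\kappa<4n$, closed for $\kappa=4n$, and long for $\kappa>4n$.
\end{prop}

\begin{proof}
We use shears whose products telescope. Let $(G,U)$ be a pair of increasing homeomorphisms of $\R$ such that
\begin{equation}\label{pair}
\begin{gathered}
G(t+4)=G(t)+4,\qquad G\leq id\mbox{ on }[3,4],\\
U=G\mbox{ on }(-\infty,0],\qquad U=id\mbox{ on }[3,\infty).
\end{gathered}
\end{equation}
For each $i$ we define a homeomorphism $U_i$ which equals $G$ below $I_i$ and $id$ above $I_i$. If step $i$ is the $k$th linked step, let $U_i(t)=U(t-4k)+4k$. Otherwise let $U_i$ be affine on $I_i$; it is increasing because $G\leq id$ there. Then
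$$f_i=U_i^{-1}U_{i-1}$$
is supported in $J_i$. This defines a shear, which depends continuously on $(G,U)$.

\s\n{\bf The return map.} In the $(\theta,t)$-plane let $L_j$ be the line $\theta=\frac{\rho t}{4n}+\frac{2j-1}4$, parametrized by $t$, for $j=0,1,2$. As $\rho$ is small, the initial ends of the boxes lie between $L_0$ and $L_1$, and the terminal ends lie between $L_1$ and $L_2$. A leaf from $L_0$ passes the initial ends in the order of $i$, and the $i$th end changes its height by $f_i$. We have $f_j\cdots f_{i+1}=U_j^{-1}U_i$, which on any compact set equals $G^{-1}$ for $i\ll0\ll j$. So the holonomy from $L_0$ to $L_1$ is $G^{-1}$.

The terminal ends are passed in the order of $i^*$, and the $i$th one acts by $f_i^{-1}$. If $i$ and $j$ are the $k$th and $(k+1)$st linked steps, the block between them therefore acts by
$$E_k=f_{i+1}^{-1}\cdots f_j^{-1}=U_i^{-1}U_j,$$
which is supported in $[4k,4k+7]$. The holonomy from $L_1$ to $L_2$ is $Q=\cdots E_1E_0E_{-1}\cdots$, and it commutes with translation by $4$. On $(-\infty,4]$ we have $E_0=U^{-1}G\leq4$. So only $E=E_{-1}$ and $E_0$ act on a point of $[0,4]$, and
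\begin{equation}\label{Q}
Q=U^{-1}GE\leq 4\ \mbox{ on }[0,4],\qquad E(t)=U^{-1}(U(t)+4)-4.
\end{equation}

Thus the holonomy from $L_0$ to $L_2=L_0+(1,0)$ is the homeomorphism $H=QG^{-1}$ of $\R$. The leaves from $L_0$ fill the band between these lines, and so every leaf meets $L_0$. A leaf which meets $L_0$ at height $t$ meets $L_2$ at height $H(t)$, while its translate by $(\ell,4n)$ meets $L_2$ at height $t+4n$. Leaves do not cross. By (\ref{Z}), the shear is therefore short, closed or long if $H(t)-t$ is everywhere less than, equal to or greater than $4n$, respectively.

\s\n{\bf The range $\kappa\geq1$.} We arrange that $H(t)=t+\kappa$. Let $U$ be affine on $[0,1]$, $[1,2]$ and $[2,3]$, with
$$U(0)=-2-\kappa,\quad U(1)=1-\kappa,\quad U(2)=2-\kappa,\quad U(3)=3.$$
Since $U(0)+4=U(2)$, this already determines $E$ on $[0,4]$. It is the identity on $[3,4]$ and maps $[0,3]$ onto $[-2,3]$. On $[0,3)$ we have $U(t)<t$, and hence $E(t)<t$. So the points $t_0=0$, $t_{j+1}=E^{-1}(t_j)$ increase to $3$.

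Define $\psi$ successively on the intervals $[t_j,t_{j+1}]$ by
$$\psi(t)=\begin{cases}2+E(t),& 0\leq t\leq t_1,\\ 2+\frac13\psi(E(t)),& t_1\leq t<3.\end{cases}$$
It maps $[t_j,t_{j+1}]$ homeomorphically onto $[3-3^{1-j},3-3^{-j}]$. So it extends to a homeomorphism of $\R$ which is the identity on $[3,4]$ and commutes with translation by $4$. It depends continuously on $\kappa$, because each finite stage does and the remaining values lie in $[3-3^{-j},3]$. Put $G=\psi-2-\kappa$, and $U=G$ on $(-\infty,0]$. Then (\ref{pair}) holds, and (\ref{Q}) gives
$$Q(t)=\begin{cases}E(t),&0\leq t\leq t_1,\\ \frac13\psi(E(t)),&t_1\leq t\leq3,\\ t-2,&3\leq t\leq4.\end{cases}$$
Here we used, in turn, that $U=G$ on $(-\infty,0]$, that $U(t)=3t-2-\kappa$ on $[0,1]$, and that $U(t)=t-\kappa$ on $[1,2]$. Thus $Q=\psi-2=G+\kappa$, and $H(t)=t+\kappa$.

\s\n{\bf The range $0\leq\kappa\leq1$.} The conditions (\ref{pair}) are convex, so we may join $(id,id)$ linearly to the pair constructed for $\kappa=1$. Along this segment $G(4)\geq1$, and so $H(1)\leq Q(4)\leq4$. Hence $H(t)<t+7$ on $(-3,1]$, and by periodicity on all of $\R$. Since $n\geq2$, these shears are short.
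\end{proof}

\subsection{Conclusion of the proof}
We need the following criterion, which involves only smooth objects. It is contained in \cite[Corollaries 3.2.2, 3.2.4 and 3.2.8]{ET}, and is stated in terms of volume-preserving flows in \cite[Theorem~2.2]{KR}.

\begin{thm}[Eliashberg--Thurston]\label{ET}
Let $\xi_+$ and $\xi_-$ be a positive and a negative contact structure on a closed oriented $3$-manifold. If some closed $2$-form is positive on both, then $\xi_+$ is weakly symplectically fillable and universally tight.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{taut}, the closed shear $f^{4n}$ of Proposition~\ref{path} defines a taut foliation $\F$. Take $\kappa$ slightly less than $4n$, and then a smooth shear $f$ very close to $f^\kappa$. The plane field $\ker\alpha_f$ is as close to $T\F$ as we wish, and $f$ is joined to $id$ through short shears. By Proposition~\ref{contact}(1), every $C^0$-neighborhood of $T\F$ contains a contact structure $\xi_+$ isotopic to $(S,h)$.

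Taking $\kappa$ slightly greater than $4n$ and using Proposition~\ref{contact}(2), we find a negative contact structure $\xi_-$ in the same neighborhood. By (\ref{omega}), the closed form $\omega$ is positive on $T\F$. It is therefore positive on $\xi_+$ and $\xi_-$ if the neighborhood is small, and Theorem~\ref{ET} applies.
\end{proof}

\end{document}
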